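# A short proof of the isometric Whitney embedding theorem, with exponent 1/3 in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Székelyhidi proved that a compact $n$-manifold with a $C^1$ metric has infinitely many $C^{1,\theta}$ isometric embeddings in $\mathbb R^{2n}$, for $\theta<1/3$ if $n=2$ and for $\theta<1/(n+2)$ if $n\ge3$. We give a short proof that treats all dimensions at once and reaches every $\theta<1/3$. We concentrate the metric defect on thin slabs in general position. At most $n$ slabs meet at a point, so $n$ normal directions suffice to correct the whole defect with one explicit formula.

## 1. Introduction

**Theorem 1.** *Let $M$ be a compact smooth manifold of dimension $n\ge2$ with a $C^1$ Riemannian metric $g$, and let $0<\theta<1/3$. Then $(M,g)$ has infinitely many pairwise non-congruent isometric embeddings of class $C^{1,\theta}$ in $\mathbb R^{2n}$.*

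We deduce this from an approximation theorem, whose proof is self-contained.

**Theorem 2.** *Let $0<\theta<1/3$, and let $M$ be a closed smooth $n$-manifold with a metric $g\in C^{0,2\theta}$. Every $C^1$ isometric immersion $(M,g)\to\mathbb R^{2n}$ is a $C^1$ limit of $C^{1,\theta}$ isometric immersions.*

The deduction uses two classical theorems. Neither provides a Hölder exponent for isometric maps.

* **Whitney [W].** Every closed smooth $n$-manifold embeds smoothly in $\mathbb R^{2n}$.
* **Nash [N]** (see also [G, §2.4.9]). Let $M$ be a closed smooth $n$-manifold with a continuous metric $g$, and let $d\ge n+2$. Every smooth embedding $M\to\mathbb R^d$ whose induced metric is strictly smaller than $g$ is a uniform limit of $C^1$ isometric embeddings.

### Previous results

Cao and Székelyhidi [CS2] obtained infinitely many $C^{1,\theta}$ isometric embeddings in $\mathbb R^{2n}$, for $\theta<1/3$ if $n=2$ and for $\theta<1/(n+2)$ if $n\ge3$. Their local construction has three cases:

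* for $n=2$, it uses isothermal coordinates with elliptic estimates;
* for odd $n$, it uses $(n+1)/2$ successive rounds of corrugations;
* for even $n\ge4$, it also uses Nash spirals and Källén's nonlinear decomposition [K].

They pass to compact manifolds using adapted short maps and an induction over the skeleta of a triangulation [CS1].

Later results concern domains in $\mathbb R^n$. In codimension $n$, Zhao [Z] reached $\theta<1/n$ for odd $n$ and $\theta<1/(n+1)$ for even $n$. For $n=2$ and $C^2$ metrics, Lewicka [L2] reached every $\theta<1$. Lewicka and Li [LL] recovered $1/(n+2)$ without distinguishing parities, by a sequence of corrugations that each require an updated normal frame. Inauen and Lewicka [IL] showed how to deduce such local results from the corresponding constructions for the von Kármán system. Separately, the preprint [O] announces smooth isometric immersions of closed surfaces with smooth metrics in $\mathbb R^4$.

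### What is new

Theorem 1 contains the main theorem of [CS2] and improves its exponent for all $n\ge3$. To my knowledge, the exponent is new even locally for $n\ge4$. The proof is simpler in two respects.

1. **One correction replaces the rounds of corrugations.** The defect is a sum of more than $n$ rank-one terms, and there are only $n$ normal directions. Earlier proofs therefore reuse these directions at higher and higher frequencies. We instead use a tangential displacement to squeeze each term into thin slabs, and then remove all the terms at once (Lemmas 3 and 4). This needs no case distinction, elliptic theory or Källén decomposition.
2. **A partition of unity replaces the induction over skeleta.** We track only the metric error and the oscillation of the gradient at one scale. As a result, the local statement (Proposition 6) accepts a $C^{1,\theta}$ map and returns a $C^{1,\theta}$ map with the same $\theta$. It can simply be applied in one chart after another.

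Several ingredients are borrowed, and are proved below in the form needed. The iteration with mollification follows [CDS], and its commutator estimate goes back to [CET]. Corrugations with a second-order error appear in [L1]. Their transfer to isometric immersions follows [CHI] and [IL]. Cutting off along level sets of the defect is used in [CS1]. The slabs are inspired by Mikado flows [DS], and concentrating the error before correcting it is analogous to Isett's gluing [I].

### Notation

We write $\nabla u$ for the Jacobian matrix and $u^*e=\nabla u^\top\nabla u$ for the induced metric. Matrices carry the operator norm, and $\operatorname{sym}X=\frac12(X+X^\top)$. Let $A$ be the matrix of the standard inclusion $\mathbb R^n\to\mathbb R^{2n}$. For a function $F$ on $\Omega\subset\mathbb R^n$, put
$$\operatorname{osc}_\ell F(x)=\sup\{|F(y)-F(x)|:\ y\in\Omega,\ |y-x|\le\ell\}.$$
Inequalities are pointwise. The constants in $O(\cdot)$ depend only on $n$.

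Let $\xi_1,\dots,\xi_J\in\mathbb Z^n$ be the vectors $e_i$ and $e_i\pm e_k$ with $i<k$. The matrices $\xi_j\otimes\xi_j$ span the symmetric matrices, and their sum is $(2n-1)I$.

## 2. Sharing $n$ directions among the slabs

**Lemma 3.** *There are numbers $c_1,\dots,c_J$, a smooth $1$-periodic function $\psi$ with $\int_0^1\psi^2=1$, and smooth $\mathbb Z^n$-periodic maps $F_j=(F_j^1,\dots,F_j^n):\mathbb R^n\to\mathbb R^n$ such that*

(a) *$|F_j(y)|^2=\psi^2(\xi_j\cdot y-c_j)$ for each $j$;*

(b) *for each $i$, the functions $F_1^i,\dots,F_J^i$ have pairwise disjoint supports.*

The construction is a smooth version of the rule that the $i$-th slab through a point uses the $i$-th coordinate.

*Proof.* Let $\mathbb T=\mathbb R/\mathbb Z$, and define $t_j:\mathbb T^n\to\mathbb T$ by $t_j(y)=\xi_j\cdot y-c_j$. The image of a smooth map $\mathbb T^n\to\mathbb T^{n+1}$ is a null set. Hence, for almost every choice of $(c_j)$, no $n+1$ of the $t_j$ have a common zero. Fix such a choice. By compactness there is an open neighbourhood $U$ of $0\in\mathbb T$ such that, at each point, at most $n$ of the $t_j$ lie in $U$.

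Choose $\psi\in C_c^\infty(U)$ with $\int\psi^2=1$. Choose $\zeta_1,\dots,\zeta_J\in C_c^\infty(U;[0,1])$ with $\zeta_1=1$ on $\operatorname{supp}\psi$ and $\zeta_{j+1}=1$ on $\operatorname{supp}\zeta_j$. Choose $\gamma\in C_c^\infty((-1,1))$ with $\sum_{i\in\mathbb Z}\gamma^2(s-i)=1$ for all $s$. Set
$$s_j=\sum_{p\le j}\zeta_j(t_p),\qquad F_j^i=\psi(t_j)\,\gamma(s_j-i)\qquad(1\le i\le n).$$
Where $\psi(t_j)\ne0$ we have $1\le s_j\le n$, and so $\sum_{i=1}^n\gamma^2(s_j-i)=1$. This gives (a).

Suppose that a point lies in the supports of both $F_j^i$ and $F_k^i$, with $j<k$. At this point $s_j>i-1$, so $\zeta_j(t_p)\neq0$ for at least $i$ indices $p\le j$. For these indices $\zeta_k(t_p)=1$. Also $\zeta_k(t_k)=1$, because $t_k\in\operatorname{supp}\psi$. Thus $s_k\ge i+1$, which is impossible on $\operatorname{supp}F_k^i$. This gives (b). ∎

## 3. The model problem

A normal displacement $\varepsilon W$ and a tangential displacement $\varepsilon^2V$ change the metric of a flat $n$-plane by $\varepsilon^2(\nabla W^\top\nabla W+2\operatorname{sym}\nabla V)$, to leading order. We now prescribe this expression approximately.

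**Lemma 4.** *There is $\sigma_0=\sigma_0(n)>0$ with the following property. Let $H$ be a smooth symmetric matrix field on an open subset of $\mathbb R^n$, with $|\nabla^k(H-I)|\le\sigma_0$ for $k=0,1,2$. For every $\lambda\ge1$ there are smooth $\mathbb R^n$-valued maps $W,V$ on this set such that*
$$\nabla W^\top\nabla W+2\operatorname{sym}\nabla V=H+O(1/\lambda),$$
$$\nabla^kW=O(\lambda^{k-1})\quad(k=0,1,2),\qquad V,\nabla V=O(1).$$

*Proof.* Fix linear functionals $L_j$ with $X=\sum_jL_j(X)\,\xi_j\otimes\xi_j$ for all symmetric $X$. If $\sigma_0$ is small, the functions
$$a_j=\Big(\frac1{2n-1}+L_j(H-I)\Big)^{1/2}$$
are smooth, and they are $O(1)$ together with their first two derivatives. They satisfy $H=\sum_ja_j^2\,\xi_j\otimes\xi_j$.

Since $\psi^2-1$ has mean zero, there is a periodic function $\Psi$ with $\Psi''=\psi^2-1$. Put $\mu=\sqrt\lambda$ and
$$B_j=a_jF_j(\mu x),\qquad b_j=|B_j|^2,\qquad f_j=\frac{\sqrt2}{\lambda}\sin(\lambda\,\xi_j\cdot x),\qquad z_j=\frac{\Psi(\mu\,\xi_j\cdot x-c_j)}{\mu^2}.$$
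Define $W=\sum_jW_j$ and $V=\sum_jV_j$, where
$$W_j=f_jB_j,\qquad V_j=\tfrac12\big(z_j\nabla(a_j^2)-a_j^2\nabla z_j\big)-\tfrac18\nabla(f_j^2b_j).$$
For $k=0,1,2$ we have
$$\nabla^kB_j,\ \nabla^kb_j=O(\mu^k),\qquad\nabla^kf_j=O(\lambda^{k-1}),\qquad\nabla^kz_j=O(\mu^{k-2}).$$
These give the stated bounds on $W$ and $V$.

By Lemma 3(b) there are no cross terms: $\nabla W^\top\nabla W=\sum_j\nabla W_j^\top\nabla W_j$. Fix $j$ and omit it from $a,B,b,f,z,\xi$. The product rule gives
$$\begin{aligned}
\nabla W_j^\top\nabla W_j&=b\,\nabla f\otimes\nabla f+f\operatorname{sym}(\nabla f\otimes\nabla b)+f^2\,\nabla B^\top\nabla B,\\
2\operatorname{sym}\nabla V_j&=z\nabla^2(a^2)-a^2\nabla^2z-\tfrac12b\,(\nabla f\otimes\nabla f+f\nabla^2f)\\
&\qquad-f\operatorname{sym}(\nabla f\otimes\nabla b)-\tfrac14f^2\nabla^2b.
\end{aligned}$$
From $\cos^2+\sin^2=1$ and from Lemma 3(a), respectively,
$$\tfrac12(\nabla f\otimes\nabla f-f\nabla^2f)=\xi\otimes\xi,\qquad a^2\nabla^2z=(b-a^2)\,\xi\otimes\xi.$$
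Therefore
$$\nabla W_j^\top\nabla W_j+2\operatorname{sym}\nabla V_j=a^2\,\xi\otimes\xi+z\nabla^2(a^2)+f^2\big(\nabla B^\top\nabla B-\tfrac14\nabla^2b\big).$$
The last two terms are $O(\mu^{-2})$ and $O(\mu^2/\lambda^2)$, so both are $O(1/\lambda)$. Sum over $j$. ∎

## 4. One correction

The next lemma moves the induced metric close to a target $G$ where a cutoff $\chi$ equals $1$.

**Lemma 5.** *There are $\sigma\in(0,\frac12]$ and $C_0\ge1$, depending only on $n$, with the following property. Let $\Omega\subset\mathbb R^n$ be an open ball, and let $\ell>0$, $\lambda\ge1$ and $0<\varepsilon\le1/\lambda$. Let $u\in C^1(\Omega;\mathbb R^{2n})$, let $G$ be a continuous symmetric matrix field, and let $\chi\in C_c^\infty(\Omega;[0,1])$ with $\operatorname{dist}(\operatorname{supp}\chi,\partial\Omega)>2\ell$. Assume that*
$$|\nabla u-A|\le\sigma,\qquad\operatorname{osc}_\ell\nabla u\le\sigma\varepsilon,\qquad|G-u^*e-\varepsilon^2I|\le3\sigma\varepsilon^2,\tag{1}$$
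$$\operatorname{osc}_\ell G\le\varepsilon^2/\lambda,\qquad\ell\,|\nabla\chi|\le\varepsilon/\lambda,\tag{2}$$
$$\operatorname{osc}_\ell\nabla u\le\varepsilon/\lambda\quad\text{on }\{\chi<1\}.\tag{3}$$
*Then there is $v\in C^1(\Omega;\mathbb R^{2n})$, equal to $u$ where $\chi=0$, such that*
$$|\nabla v-\nabla u|\le C_0\varepsilon,\tag{4}$$
$$|v^*e-(1-\chi^2)\,u^*e-\chi^2G|\le C_0\varepsilon^2/\lambda,\tag{5}$$
$$\operatorname{osc}_{r\ell}\nabla v\le C_0\varepsilon\,(\lambda r+1/\lambda)\qquad\text{for }0<r\le1.\tag{6}$$

*Proof.* Replacing $u,G,\chi$ by $\ell^{-1}u(\ell x),G(\ell x),\chi(\ell x)$, we may assume $\ell=1$. We work on the ball $\Omega'=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>1\}$.

*Mollification.* Fix an even mollifier $\varphi\ge0$ supported in the unit ball. Put
$$\tilde u=u*\varphi,\qquad Z=\nabla u-\nabla\tilde u,\qquad H=\varepsilon^{-2}(G*\varphi-\tilde u^*e).$$
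Convolution with $\varphi$ preserves affine maps. Subtracting from $u$ its first-order Taylor polynomial at a given point, we obtain from (1) and (3)
$$\tilde u-u,\ Z,\ \nabla^2\tilde u=O(\varepsilon),\qquad(1-\chi^2)Z=O(\varepsilon/\lambda).\tag{7}$$
For any constant matrix $P$, the field $D=\nabla u-P$ satisfies
$$\varepsilon^2(H-I)=(G-u^*e-\varepsilon^2I)*\varphi+(D^\top D)*\varphi-(D*\varphi)^\top(D*\varphi).$$
Differentiate this at a point $x$, letting the derivatives fall on $\varphi$, and choose $P=\nabla u(x)$. Then $|D|\le\sigma\varepsilon$ on the unit ball about $x$. Hence $\nabla^k(H-I)=O(\sigma)$ for $k=0,1,2$. Fix $\sigma\le\frac12$ so small that Lemma 4 applies to $H$, and let $W,V$ be the resulting maps.

*The new map.* Since $|\nabla\tilde u-A|\le\frac12$, the columns of $\nabla\tilde u$ followed by $e_{n+1},\dots,e_{2n}$ form a basis. Apply Gram–Schmidt, and let $N$ be the matrix formed by the last $n$ vectors. Let $T=\nabla\tilde u\,(\tilde u^*e)^{-1}$. Then
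$$N^\top N=I,\qquad\nabla\tilde u^\top N=0,\qquad\nabla\tilde u^\top T=I.$$
Both $N$ and $T$ are fixed smooth functions of $\nabla\tilde u$. So $N,T=O(1)$ and $\nabla N,\nabla T=O(\varepsilon)$. Define
$$v=u+\chi^2(\tilde u-u)+\varepsilon\chi\,NW+\varepsilon^2\chi^2\,TV$$
on $\Omega'$, and $v=u$ elsewhere.

*Estimates.* When we differentiate $v$, every term containing a derivative of $\chi$, $N$ or $T$ is $O(\varepsilon^2/\lambda)$. This follows from (2), (7), $W=O(1/\lambda)$, $V=O(1)$ and $\varepsilon\le1/\lambda$. Thus
$$\nabla v=\nabla\tilde u+(1-\chi^2)Z+\varepsilon\chi\,N\nabla W+\varepsilon^2\chi^2\,T\nabla V+O(\varepsilon^2/\lambda).\tag{8}$$
The third term is $O(\varepsilon)$, and the second and fourth are $O(\varepsilon/\lambda)$. This proves (4), and it gives
$$v^*e=\tilde u^*e+2(1-\chi^2)\operatorname{sym}(\nabla\tilde u^\top Z)+\varepsilon^2\chi^2\big(\nabla W^\top\nabla W+2\operatorname{sym}\nabla V\big)+O(\varepsilon^2/\lambda).$$
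We have $2\operatorname{sym}(\nabla\tilde u^\top Z)=u^*e-\tilde u^*e-Z^\top Z$. By (7), the second term on the right is therefore $(1-\chi^2)(u^*e-\tilde u^*e)+O(\varepsilon^2/\lambda)$. By Lemma 4 and (2), the third is $\chi^2(G-\tilde u^*e)+O(\varepsilon^2/\lambda)$. This proves (5).

By (8), $\nabla v$ differs by $O(\varepsilon/\lambda)$ from $\nabla\tilde u+\varepsilon\chi N\nabla W$, whose derivative is $O(\varepsilon\lambda)$. This proves (6) for pairs of points in $\Omega'$. If $|x-y|\le1$ and one of $x,y$ lies outside $\Omega'$, then both lie outside $\operatorname{supp}\chi$, and (6) follows from (3). ∎

## 5. Iteration in one chart

Roughly, Lemma 5 replaces $(\varepsilon,\ell)$ by $(\lambda^{-1/2}\varepsilon,\lambda^{-3/2}\ell)$. This is the source of the exponent $1/3$.

**Proposition 6.** *For $0<\theta<1/3$ there is $\varepsilon_*=\varepsilon_*(n,\theta)>0$ with the following property. Let $\Omega\subset\mathbb R^n$ be an open ball and let $0<\varepsilon\le\varepsilon_*$. Suppose that*

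* *$u\in C^{1,\theta}(\overline\Omega;\mathbb R^{2n})$, with $u^*e\in C^{0,2\theta}(\overline\Omega)$ and $|\nabla u-A|\le\sigma/2$;*
* *$h\in C^{0,2\theta}(\overline\Omega)$ is a symmetric matrix field with $|h-I|\le\sigma$;*
* *$\rho\in C_c^\infty(\Omega)$ and $0\le\rho\le\varepsilon^2$.*

*Then there is $v\in C^{1,\theta}(\overline\Omega;\mathbb R^{2n})$, equal to $u$ outside $\operatorname{supp}\rho$, such that*
$$v^*e=u^*e+\rho h,\qquad|\nabla v-\nabla u|\le2C_0\varepsilon.$$

*Proof. Constants.* Since $\theta<1/3$, we can choose $\alpha$ with $2<\alpha<1/\theta-1$. Put $\lambda=\kappa^{-\alpha}$ and $r=\kappa^{1/\theta}$, and fix $\kappa\in(0,\sigma]$ so small that
$$(C_0+2)/\lambda\le\sigma\kappa^2,\qquad C_0(\lambda r+1/\lambda)\le\sigma\kappa.\tag{9}$$
Let $\varepsilon_*=\min\{1/\lambda,\ \sigma/(4C_0)\}$. For $q\ge0$, put
$$\varepsilon_q=\kappa^q\varepsilon,\qquad\ell_q=(\tau\varepsilon_q)^{1/\theta},$$
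where $\tau\in(0,1]$ is chosen below. Note that $\ell_{q+1}=r\ell_q$.

*Targets and cutoffs.* Define
$$g_q=u^*e+(\rho-\varepsilon_q^2)_+\,h,\qquad G_q=g_q+(\varepsilon_q^2-\varepsilon_{q+1}^2)\,h.$$
Then $g_0=u^*e$, and $g_q\to u^*e+\rho h$ uniformly. Let $m$ be the continuous function that is $0$ on $(-\infty,\kappa^2]$, is $1$ on $[1,\infty)$, and is affine in between. Then
$$g_{q+1}=g_q+m(\rho/\varepsilon_q^2)\,(G_q-g_q).\tag{10}$$
By uniformly approximating $\sqrt m$, choose a smooth $\beta:\mathbb R\to[0,1]$ and $\eta>0$ such that
$$|\beta^2-m|\le1/\lambda,\qquad\beta=0\text{ on }(-\infty,\kappa^2],\qquad\beta=1\text{ on }[1-\eta,\infty).$$
Put $\chi_q=\beta(\rho/\varepsilon_q^2)$.

The fields $G_q$ are bounded in $C^{0,2\theta}$, uniformly in $q$. Also $\ell_q^\theta=\tau\varepsilon_q$ and $\ell_q\le\tau\varepsilon_q^3$. Hence each of
$$\frac{\operatorname{osc}_{\ell_q}\nabla u}{\varepsilon_q},\qquad\frac{\operatorname{osc}_{\ell_q}G_q}{\varepsilon_q^2},\qquad\frac{\ell_q|\nabla\chi_q|}{\varepsilon_q},\qquad\frac{\operatorname{osc}_{\ell_q}\rho}{\varepsilon_q^2}\tag{11}$$
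is at most $\tau$ times a constant independent of $q$ and $\tau$. Fix $\tau$ so small that all four are at most $\min\{1/\lambda,\eta\}$, and that $2\ell_0<\operatorname{dist}(\operatorname{supp}\rho,\partial\Omega)$.

*Induction.* We construct $C^1$ maps $u_q$ with $|\nabla u_{q+1}-\nabla u_q|\le C_0\varepsilon_q$ and
$$u_q=u\ \text{ on }\{\rho<\varepsilon_q^2\},\qquad\operatorname{osc}_{\ell_q}\nabla u_q\le\sigma\varepsilon_q,\qquad|u_q^*e-g_q|\le\sigma\varepsilon_q^2.\tag{12}$$
The map $u_0=u$ satisfies (12), by (11) and $1/\lambda\le\sigma$. Given $u_0,\dots,u_q$, we check the hypotheses of Lemma 5 for $(u_q,G_q,\chi_q,\varepsilon_q,\ell_q)$.

Condition (1) follows from (12) and the bounds
$$|\nabla u_q-A|\le\sigma/2+2C_0\varepsilon\le\sigma,$$
$$|G_q-u_q^*e-\varepsilon_q^2I|\le\sigma\varepsilon_q^2+\varepsilon_q^2\,|(1-\kappa^2)h-I|\le3\sigma\varepsilon_q^2.$$
Condition (2) follows from (11). For (3), suppose that $\chi_q(x)<1$. Then $\rho(x)<(1-\eta)\varepsilon_q^2$. By (11), all points within distance $\ell_q$ of $x$ lie in the open set $\{\rho<\varepsilon_q^2\}$, where $u_q=u$. So (3) follows from the first bound in (11). We also see that $u_q^*e=u^*e=g_q$ wherever $\chi_q<1$. Consequently
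$$(1-\chi_q^2)\,u_q^*e+\chi_q^2G_q=g_q+\chi_q^2(G_q-g_q).\tag{13}$$

Let $u_{q+1}$ be the map given by Lemma 5. The bound on $\nabla u_{q+1}-\nabla u_q$ is (4). The first property in (12) holds for $q+1$ because $\chi_q=0$ on $\{\rho<\varepsilon_{q+1}^2\}$. The second follows from (6) and (9). For the third, (5), (10), (13) and (9) give
$$|u_{q+1}^*e-g_{q+1}|\le\frac{C_0\varepsilon_q^2}{\lambda}+\frac{|G_q-g_q|}{\lambda}\le\frac{(C_0+2)\,\varepsilon_q^2}{\lambda}\le\sigma\varepsilon_{q+1}^2.$$

*Convergence.* All the $u_q$ equal $u$ outside $\operatorname{supp}\rho$, and their gradients converge uniformly. So $u_q\to v$ in $C^1(\overline\Omega)$, with
$$|\nabla v-\nabla u_q|\le2C_0\varepsilon_q,\qquad v^*e=u^*e+\rho h.$$
If $\ell_{q+1}<|x-y|\le\ell_q$, then (12) gives
$$|\nabla v(x)-\nabla v(y)|\le(4C_0+1)\,\varepsilon_q\le\frac{4C_0+1}{\kappa\tau}\,|x-y|^\theta.$$
Since $\nabla v$ is also bounded, $v\in C^{1,\theta}(\overline\Omega)$. ∎

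## 6. Proofs of the theorems

*Proof of Theorem 2.* Let $\bar u$ be a $C^1$ isometric immersion. At any given point we can choose smooth coordinates in which $g=I$, and then $Q\in O(2n)$ with $Q\nabla\bar u=A$ at that point. By continuity and compactness, $M$ is covered by coordinate balls $\Omega_1,\dots,\Omega_k$, each with closure inside its chart, such that
$$|g-I|\le\sigma/2,\qquad|Q_i\nabla\bar u-A|\le\sigma/4\qquad\text{on }\Omega_i$$
for suitable $Q_i\in O(2n)$. Fix a partition of unity $\rho_i\in C_c^\infty(\Omega_i)$. Below, $C$ denotes constants that depend on $\bar u$ and this cover, but not on $\varepsilon$.

Let $\varepsilon>0$ be small. The map $\sqrt{1-\varepsilon^2}\,\bar u$ induces the metric $g-\varepsilon^2g$. Choose a smooth map $u_0$ so close to it in $C^1$ that $\|u_0-\bar u\|_{C^1}\le C\varepsilon$ and that the tensor
$$h=\varepsilon^{-2}(g-u_0^*e)\in C^{0,2\theta}$$
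satisfies $|h-I|\le\sigma$ on every $\Omega_i$.

We construct $u_1,\dots,u_k\in C^{1,\theta}(M;\mathbb R^{2n})$ with
$$u_i^*e=u_0^*e+\varepsilon^2(\rho_1+\dots+\rho_i)\,h,\qquad\|u_i-\bar u\|_{C^1}\le C\varepsilon.$$
Suppose that $u_{i-1}$ has been constructed. Then $u_{i-1}^*e\in C^{0,2\theta}$. If $\varepsilon$ is small enough, we also have $|Q_i\nabla u_{i-1}-A|\le\sigma/2$ on $\Omega_i$. Apply Proposition 6 on $\Omega_i$ to $Q_iu_{i-1}$, $h$ and $\rho=\varepsilon^2\rho_i$, obtaining $v$. Set $u_i=Q_i^{-1}v$ on $\Omega_i$ and $u_i=u_{i-1}$ elsewhere. The difference $u_i-u_{i-1}$ has compact support in $\Omega_i$ and gradient at most $2C_0\varepsilon$, so $u_i$ has the required properties.

Finally, $u_k^*e=u_0^*e+\varepsilon^2h=g$ and $\|u_k-\bar u\|_{C^1}\le C\varepsilon$, with $\varepsilon$ arbitrarily small. ∎

*Proof of Theorem 1.* We may assume that $M$ is closed. Otherwise, extend $g$ to a $C^1$ metric on the double of $M$, and restrict the embeddings at the end.

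Let $w:M\to\mathbb R^{2n}$ be a Whitney embedding. For small $t>0$, the metric induced by $tw$ is strictly smaller than $g$. Since $2n\ge n+2$, Nash's theorem gives $C^1$ isometric embeddings whose images have arbitrarily small diameter. Embeddings form an open subset of $C^1(M;\mathbb R^{2n})$, and $g\in C^1\subset C^{0,2\theta}$. So Theorem 2 gives $C^{1,\theta}$ isometric embeddings whose images have arbitrarily small positive diameter. Embeddings whose images have different diameters are not congruent. ∎
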